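\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\rem}{\mathrm{rem}}
\title{\Large\bf Optimal worst-case pebbling for list traversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the worst-case cost of a back-step in a unidirectional list of $n$
nodes, when $k$ pebbles are available and a forward step may follow only one link.
Let $\tau(n,k)$ be the least $s$ with $\binom{k+s}{k}\ge n$; this quantity is known
to govern the amortized cost of reversing the list once.
The optimal worst-case cost is $\Theta(\tau(n,k)+n^{1/\lceil k/2\rceil})$ for all
$k\le n-2$, and we find it within a factor $1+o(1)$ whenever $k$ and $\tau$ tend to
infinity. It is then asymptotic to $\tau(n,k)$ exactly when $n^{1/k}=o(k)$.

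For $k=\Omega(\log n)$, one algorithm is optimal at all distances simultaneously: the
$i$'th back-step from the farthest node visited follows at most
$(1+\epsilon)\tau(i,k)+O(1)$ links. With $\log n$ pebbles, this improves the
$O(\log i)$ time of Matias and Porat to $O(1+\log i/\log(1+\frac{\log n}{\log i}))$,
while forward steps still take constant time.
As an application, a hash chain can be reversed with $\frac12\log n+O(1)$ stored
values and $(\frac12+o(1))\log n$ hashes in every round. This attains the
$\frac14\log^2 n$ lower bound of Coppersmith and Jakobsson.
\end{abstract}

\section{Introduction}

In a unidirectional list that may not be altered, the only way to return to the
previous node is to walk forward from an earlier node to which a pointer was kept.
The fewer pointers we keep, the longer these walks become. Matias and
Porat~\cite{MP} showed that $\log n$ pointers suffice to perform the $i$'th back-step
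in $O(\log i)$ time in the worst case, under any mixture of forward and back steps,
and with no additional walking during forward steps.

A better bound is known for an easier task. If the list is to be reversed just once,
and only the total work matters, then Griewank's binomial
checkpointing~\cite{G} is optimal. With $k$ pointers its cost per node is about
\[
  \tau(n,k)=\min\Bigl\{s\ge0:\ \binom{k+s}{k}\ge n\Bigr\}.
\]
However, a single back-step of that schedule may walk over most of the list. Our goal
is to find out how much is lost when every back-step must be fast and the direction
may change at any time.

We use the following model. The nodes are $0,1,\ldots,n-1$, and the \emph{head} $0$
is always accessible. A pointer is called a \emph{pebble}. A pebble may be created at
the head, duplicated or discarded for free, and a \emph{list-step} moves one pebble
to the next node. An algorithm uses $k$ pebbles if it never has more than $k$ pebbles
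on nodes other than the head. After each forward or back step, the current position
must be the head or carry a pebble; this pebble is counted like any other. The
\emph{$i$'th back-step} is one that ends at distance $i$ from the farthest node
visited. Logarithms are to base~2.

Let $T(n,k)$ be the least $t$ for which some algorithm with $k$ pebbles supports every
sequence of steps, with one list-step per forward step and at most $t$ list-steps per
back-step. A \emph{reversal} starts at node $n-1$, with a placement of pebbles of its
own choice, and makes $n-1$ back-steps. Let $R(n,k)$ be the least $t$ for which there
is a reversal with $k$ pebbles and at most $t$ list-steps per back-step. Clearly
$R(n,k)\le T(n,k)$, and both vanish for $n\le k+1$. We prove all upper bounds for $T$
and all lower bounds for $R$.

\subsection{Main results}

The first result (Theorem~\ref{thm:sensitive}) is an algorithm for
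$k=\Omega(\log n)$ pebbles whose $i$'th back-step takes at most
\[
  (1+\epsilon)\,\tau(i,k)+O(1)
\]
list-steps, for any fixed $\epsilon>0$. Every algorithm spends at least
$\frac{k}{k+1}\tau(i,k)-2$ list-steps on one of its first $i$ back-steps, so this is
optimal for all $i$ at once. The length of the list need not be known in advance. For
$k=\Theta(\log n)$ the algorithm runs on a RAM with $O(\log n)$ words, in $O(1)$ time
per forward step and $O(1+\tau(i,k))$ time per back-step, both in the worst case.

With $\log n$ pebbles, the number of list-steps thus drops from the $\log i+7$
of~\cite{MP} to at most $0.294\log i+O(1)$. The time drops from $O(\log i)$ to
\[
  O\Bigl(1+\frac{\log i}{\log(1+\log n/\log i)}\Bigr)\qquad(i\ge2),
\]
which is constant for $i\le\log^{O(1)}n$.

The second result (Theorem~\ref{thm:tradeoff}) is the optimal trade-off for every
number of pebbles. For all $1\le k\le n-2$, with absolute constants,
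\[
  T(n,k)=\Theta\bigl(\tau(n,k)+n^{1/\lceil k/2\rceil}\bigr).
\]
When $k$ and $\tau(n,k)$ tend to infinity we also obtain the leading constant:
\[
  R(n,k)\sim T(n,k)\sim
  \begin{cases}
    \tau(n,k) & \text{if } n^{1/k}/k\to0,\\
    n^{1/\lceil k/2\rceil} & \text{if } n^{1/k}/k\to\infty.
  \end{cases}
\]
Both cases, and the transition between them near $k=\log n/\log\log n$, are covered
by one formula. The optimum is asymptotic to the solution $t$ of
$t\,\psi(k/\sqrt t\,)=\tau(n,2\lceil k/2\rceil)$, where $\psi$ is the function
defined by
\begin{equation}\label{eq:psi}
  \psi(u)=\frac ue\,\exp\Bigl(\frac1{2u}\int_0^u\ln(1-\psi(v))\,dv\Bigr).
\end{equation}

\subsection{Applications}

The successive states of a deterministic program form a unidirectional list, and a
pebble is a checkpoint. Our bounds therefore give the number of program steps that a
debugger must replay in order to undo one step, as a function of the number of
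checkpoints it can hold.

The values of a one-way hash chain also form such a list, and authentication
protocols disclose them in reverse order. Here the usual measure is the product of
the number of stored values and the worst-case number of hashes per disclosed value.
We reduce this product from about $\frac12\log^2n$ to the optimal
$(\frac14+o(1))\log^2n$.

\subsection{Related work}

Ben-Amram and Petersen~\cite{BP} studied two-way movement in a read-only list. For a
constant number of pointers they obtained tight trade-offs, and showed that the
amortized and worst-case settings differ. We claim no novelty for the exponent when
$k$ is fixed; our contribution concerns growing $k$.

The closest work is that of Matias and Porat~\cite{MP}. We take three ideas from it:
viewing the list as a virtual tree in pre-order, sending pebbles ahead of need during
back-steps, and leaving those pebbles where they are during forward steps. They also
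state a worst-case bound of $O(kn^{1/k})$, and indicate that the number of pebbles
for it can be brought down to $k$. Corollary~\ref{cor:lower} shows that this bound has
to be read with $O(k)$ pebbles.

For the total cost of one reversal, the binomial schedule~\cite{G} was proved optimal
by Grimm, Pottier and Rostaing-Schmidt~\cite{GPR}; see also~\cite{GW}, and~\cite{WMI}
for lists of unknown length. These works do not limit the cost of a single back-step.

For hash chains, Jakobsson~\cite{J} obtained logarithmic storage and time, and
Sella~\cite{Sella} gave a general trade-off. Coppersmith and Jakobsson~\cite{CJ} used
about $\frac12\log n$ hashes per round and slightly more than $\log n$ values, and
gave the lower bound $\frac14\log^2n$ on the product. The storage was reduced to
$\log n$ by Yum et al.~\cite{YSEL} and by Schoenmakers~\cite{S16}, who proved this
optimal among binary pebbling algorithms. Schoenmakers~\cite{S17} considered it
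doubtful that the lower bound could be attained, since its derivation ignores the
limit on the work in each round. We know of no earlier improvement on the constant
$\frac12$.

\subsection{Outline}

Section~\ref{sec:trees} introduces the trees we use and a pebbling algorithm that
works on any of them. Section~\ref{sec:lower} proves the lower bounds.
Section~\ref{sec:sensitive} gives the distance-sensitive algorithm and its RAM
implementation, and Section~\ref{sec:tradeoff} derives the full trade-off.
Applications appear in Section~\ref{sec:apps} and conclusions in
Section~\ref{sec:concl}.

\section{The binomial tree and timed tree data structures}\label{sec:trees}

A \emph{pre-order tree} is an ordered tree whose nodes, in pre-order, are
$0,\ldots,n-1$. For $u>0$ let $\pi(u)$ be the parent of $u$. The \emph{length} of $u$
is $\ell(u)=u-\pi(u)$, the number of list-steps needed to reach it from its parent.
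The \emph{deadline} $d(u)$ is the first position after the sub-tree of $u$, so that
this sub-tree is the interval $[u,d(u))$.

\subsection{The binomial tree}

The following tree is Griewank's~\cite{G}.

\begin{claim}\label{cl:binomial}
For $B,L\ge1$ there is a pre-order tree with $B$ nodes, depth at most $L$, and total
length at most $\tau(B,L)\,B$.
\end{claim}

\begin{proof}
Let $G(L,S)$ be a single node if $L=0$ or $S=0$. Otherwise, attach $G(L-1,S)$ to
$G(L,S-1)$ as the last sub-tree of its root. By induction, $G(L,S)$ has
$\binom{L+S}{L}$ nodes and depth at most $L$, and each link of the list lies between
$\pi(u)$ and $u$ for at most $S$ nodes $u$. Take the first $B$ nodes of
$G(L,\tau(B,L))$.
\end{proof}

We record some estimates of $\tau$. From
$(s+1)^k/k!\le\binom{k+s}{k}\le(e(k+s)/k)^k$ we get
\begin{equation}\label{eq:tau}
  \frac ke\,n^{1/k}-k\ \le\ \tau(n,k)\ \le\ (k!\,n)^{1/k}.
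\end{equation}
Hence $\tau(n,k)\sim\frac ke n^{1/k}$ when $k$ and $n^{1/k}$ tend to infinity. Also
$\binom{k+s}{s}\ge(1+k/s)^s$, and the right side increases with $s$, so
\begin{equation}\label{eq:tausmall}
  \tau(i,k)\le\Bigl\lceil\frac{\log i}{\log(1+k/\log i)}\Bigr\rceil
  \qquad\text{for } 1\le\log i\le k.
\end{equation}
Finally, let $E(y,s)=y\log(1+s/y)+s\log(1+y/s)$. This function is homogeneous of
degree one and increasing in each variable. Define $\phi(y)$ by $E(y,\phi(y))=1$.
Then $\phi$ is continuous and decreasing, $\phi(\frac12)=\frac12$, and
$\phi(1)<0.294$.

\begin{claim}\label{cl:phi}
(a) Let $n\ge2$ and $y=k/\log n$. Then $\tau(n,k)\ge\phi(y)\log n$. The ratio of the
two sides tends to $1$ as $n\to\infty$, uniformly for $y$ in a compact subset of
$(0,\infty)$.\\
(b) $\phi(y)\sim1/\log y$ as $y\to\infty$.\\
(c) For each $c>0$, $\phi((1-\eta)y)/\phi(y)\to1$ as $\eta\to0$, uniformly for
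$y\ge c$.
\end{claim}

\begin{proof}
Part (a) follows from the standard bounds
$2^{E(k,s)}/(k+s+1)\le\binom{k+s}{k}\le2^{E(k,s)}$. For (b), note that
$E(y,a/\log y)\to a$ for each fixed $a>0$. Part (c) follows from (b) for large $y$,
and from uniform continuity for the remaining $y$.
\end{proof}

\subsection{The timed tree}

A \emph{timed tree} is a pre-order tree in which every $u>0$ has an integer
\emph{release point} $r(u)\ge d(u)$, such that
\begin{equation}\label{eq:prec}
  r(\pi(u))\ge r(u)\qquad\text{whenever }\pi(u)\ne0.
\end{equation}
A node $u>0$ is \emph{live at} position $x$ if $u\le x<r(u)$. We call the back-step
from $x$ to $x-1$ \emph{round $x$}, and the interval of rounds $[d(u),r(u)]$ the
\emph{window} of $u$. The intention is that a pebble walks from $\pi(u)$ to $u$ during
the window of $u$.

A \emph{budget} assigns an integer $t(x)\ge0$ to each round $x$. It is
\emph{sufficient} if for every interval $J\subseteq[1,n-1]$,
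\begin{equation}\label{eq:hall}
  \sum_{u:\ [d(u),r(u)]\subseteq J}\ell(u)\ \le\ \sum_{x\in J}t(x).
\end{equation}

\subsection{Traversal using a timed tree}

Each live node $u$ has a counter $\rem(u)$ between $0$ and $\ell(u)$. If
$\rem(u)<\ell(u)$, then $u$ has one pebble, at node $u-\rem(u)$; otherwise it has
none. We call $u$ \emph{finished} if $\rem(u)=0$. Larger deadlines have higher
priority, and ties go to the smaller node. The \emph{deadline algorithm} is as follows.

{\it Forward step to $x$:} Drop the nodes with $r(u)=x$ and discard their pebbles,
except for the pebble of $x-1$. Advance that pebble to $x$, first duplicating it if
$x-1$ is still live or is the head. Set $\rem(x)=0$.

{\it Round $x$:} Drop $x$ and discard its pebble. Set $\rem(u)=\ell(u)$ for each $u$
with $r(u)=x$. Then, $t(x)$ times or until all live nodes are finished, advance the
pebble of the unfinished live node of highest priority. A node that has no pebble yet
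first gets a duplicate of the pebble of its parent.

The duplication is legal. By~\eqref{eq:prec}, the parent of a live node is live or is
the head. A live parent has higher priority than its child, so it is finished when
the child is served.

\begin{lemma}\label{lem:deadline}
Suppose that at most $k$ nodes are live at any position, and that the budget is
sufficient. Start at position $0$, or at position $n-1$ with all live nodes finished.
Then the deadline algorithm supports every sequence of steps with $k$ pebbles, one
list-step per forward step, and at most $t(x)$ list-steps in round $x$.
\end{lemma}

\begin{proof}
We only have to show that the current node is always finished or is the head.

Consider first the \emph{reference run}, which starts at $n-1$ with all live nodes
finished and goes straight back. We claim that each $u$ with $r(u)<n$ is finished by
the end of round $d(u)$. This is the classical argument for earliest-deadline-first
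scheduling~\cite{Horn}. Suppose that $u$ is unfinished after round $a=d(u)$, and call
a live node \emph{urgent} if its deadline is at least $a$. Take the largest $b\ge a$
such that each of the rounds $b,b-1,\ldots,a$ ends with an unfinished urgent node. No
such node existed before round $b$. Thus the whole budget of these rounds was spent
on nodes whose windows lie in $[a,b]$, and $u$ is such a node and is still unfinished.
This contradicts~\eqref{eq:hall}. Nodes with $r(u)\ge n$ are finished from the start.
So if $\rem^*_x$ denotes the counters of the reference run at position $x$, then
$\rem^*_x(x)=0$.

In an arbitrary run, we claim that at position $x$ we have $\rem(u)\le\rem^*_x(u)$ for
all live $u$. This holds initially. A forward step to $x$ sets $\rem(x)=0$ and changes
no other counter, and $\rem^*_{x-1}(u)\le\rem^*_x(u)$ for nodes live at both
positions. In round $x$, both runs give the same counters to the newly released nodes.
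Each counter is then replaced by
\[
  \max\bigl\{0,\ \min\{\rem(u),\ \rem(u)+S(u)-t(x)\}\bigr\},
\]
where $S(u)$ is the sum of the counters of higher priority. This expression is
nondecreasing in all the counters, so the claim is preserved. In particular
$\rem(x)=0$ at position $x$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Let $H_k(m)$ be the least total number of list-steps in a reversal of $m$ nodes with
$k$ pebbles. Thus $H_k(1)=0$, and $H_0(m)=\infty$ for $m\ge2$.

Fix a reversal of $m\ge2$ nodes with $k\ge1$ pebbles. For each node $v>0$, choose a
pebble that is on $v$ when $v$ becomes the current position. Trace it back in time,
through duplications, until it is on the head or the reversal begins. We call this the
\emph{line} of $v$, and we call $v$ \emph{old} if its line does not reach the head.
The node $m-1$ is old. Let $b$ be the smallest old node. We use three observations.
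\begin{enumerate}
\item Until the position is $b$, the line of $b$ occupies a pebble in $[1,b]$.
\item If $b>1$, the line of $b-1$ walks from the head to $b-1$ by the end of round
$b$. It never shares a pebble with the line of $b$, since $b-1$ is not old.
\item Suppose that while the position goes from $x$ to $b$, at most $j$ pebbles are
beyond $b$. Then the list-steps made in this period from nodes $b,b+1,\ldots$ contain
a reversal of $x-b+1$ nodes with $j$ pebbles, in which $b$ serves as the head.
\end{enumerate}

\subsection{The total cost}

The next lemma is essentially the bound of~\cite{GPR,GW}. We prove it for the present
model, in which walks may be interrupted and the initial placement is free.

\begin{lemma}\label{lem:total}
For $k,m\ge1$, $H_k(m)\ge m\bigl(\frac{k}{k+1}\tau(m,k)-2\bigr)$. Hence
$R(m,k)\ge\frac{k}{k+1}\tau(m,k)-2$.
\end{lemma}

\begin{proof}
We show by induction on $m$ that for all $k,s\ge0$,
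\[
  H_k(m)\ge(s-1)m+1-\binom{k+s}{k+1}.
\]
This is clear if $s=0$, $m=1$ or $k=0$. Otherwise take an optimal reversal. By the
observations, it makes at least $H_{k-1}(m-b)$ list-steps from nodes $\ge b$ before
round $b$. It makes $b-1$ list-steps along the line of $b-1$, and at least $H_k(b)$
after round $b$. Apply the induction hypothesis with $s$ to the first term and with
$s-1$ to the last. The total is at least
\[
  (s-1)(m-b)+1-\binom{k+s-1}{k}+(b-1)+(s-2)b+1-\binom{k+s-1}{k+1},
\]
which is the required bound. The lemma is trivial for $m=1$. For $m\ge2$ take
$s=\tau(m,k)-1$, so that
$\binom{k+s}{k+1}=\frac{s}{k+1}\binom{k+s}{k}\le\frac{sm}{k+1}$.
\end{proof}

\subsection{The cost of a single back-step}

Fix an integer $t\ge1$. Let $N_k$ be the largest number of nodes that can be reversed
with $k$ pebbles and at most $t$ list-steps per round. It is finite by
Lemma~\ref{lem:total}, and $N_0=1$, $N_1=t+2$.

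\begin{lemma}\label{lem:rec}
For $k\ge2$,
$\displaystyle\ N_k\le N_{k-1}+t+1+\max_{1\le y\le N_{k-2}}\bigl(ty-H_{k-2}(y)\bigr)$.
\end{lemma}

\begin{proof}
Take such a reversal of $m=N_k$ nodes. Observations 1 and 3 give $m-b\le N_{k-1}$. It
remains to find $y\le N_{k-2}$ with $b-1+H_{k-2}(y)\le t(y+1)$. If $b-1\le t$, take
$y=1$. Otherwise the line of $b-1$ leaves the head in some round $b+y$ with $y\ge1$.
From the end of that round until the position is $b$, the two lines occupy two pebbles
in $[1,b]$. So the $y$ nodes $b,\ldots,b+y-1$ are reversed with $k-2$ pebbles, and
$y\le N_{k-2}$. This reversal and the $b-1$ list-steps along the line of $b-1$ all
take place in the $y+1$ rounds $b+y,\ldots,b$.
\end{proof}

\begin{corollary}\label{cor:lower}
Let $n\ge k+2$ and $\nu=n^{1/\lceil k/2\rceil}$. Then $R(n,k)\ge\nu/12$. If $k$ and
$\nu$ tend to infinity, then $R(n,k)\ge(1-o(1))\nu$.
\end{corollary}

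\begin{proof}
Let $t=R(n,k)\ge1$ and $Y_j=N_j+2$. Lemma~\ref{lem:rec} gives
$Y_j\le Y_{j-1}+tY_{j-2}$. For $\beta\ge2$ put
$\theta=\max\{t+\beta,\ \beta t/(\beta-1)\}$. Starting from $Y_0=3$ and $Y_1=t+4$,
induction gives $Y_{2i}\le2\beta\theta^i$ and $Y_{2i+1}\le2\theta^{i+1}$. Hence
$n\le2\beta\theta^{\lceil k/2\rceil}$. For the first statement take $\beta=2$, so that
$\theta\le3t$. For the second, take $\beta$ to be an arbitrarily large constant.
\end{proof}

\section{The distance-sensitive pebbling algorithm}\label{sec:sensitive}

We now build a timed tree out of many layers of small trees. A binomial tree of large
constant size is nearly as efficient as one that spans the whole list. Its work comes
in bursts, but the sizes of the bursts grow geometrically from layer to layer. So the
bursts of all layers together add only a constant to the budget
in~\eqref{eq:hall}. Near the farthest point we need fewer layers, and each of them can
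be given more pebbles.

\subsection{The construction}

Fix $c>0$ and a rational $0<\epsilon<1$. Using Claim~\ref{cl:phi}, choose the
following constants in order.
\begin{enumerate}
\item A rational $0<\eta<1/6$ such that $\phi((1-3\eta)y)\le(1+\epsilon/3)\phi(y)$ for
all $y\ge c$.
\item An integer $y_0>c$ such that for $y>y_0$, the integer
$\beta(y)=\lfloor\log(\eta y/8)\rfloor$ is positive and
$1/\beta(y)\le(1+\epsilon)\phi(y)$.
\item An integer $b\ge\max\{2,12/(c\eta)\}$ such that $B=2^b$ satisfies
$\tau(B,L)\le(1+\epsilon/3)\,b\,\phi(L/b)$ whenever $c/2\le L/b\le y_0$.
\item $k_0=\max\{12,by_0\}/\eta$.
\end{enumerate}
Let $f$ be the farthest node visited, let $n=f+1$, and assume
$k\ge\max\{k_0,c\log n\}$. We keep $f$ fixed until Section~\ref{sec:grow}.

{\bf Blocks.} A \emph{block} is an interval $[s,s+Z)$, where $Z$ is a power of two
that divides $s$, cut into at least two parts of a common size $z$. We call $z$ its
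\emph{grain}. The block has a \emph{pattern}, which is a tree on the first nodes of
its parts, in pre-order. It \emph{owns} these nodes, except for $s$. Each part with
more than one node is again a block. The patterns together form a pre-order tree. In
it, the sub-tree of an owned node $u$ is the union of the parts that begin at $u$ and
at its descendants in the pattern. So $d(u)$ is a multiple of $z$, and
$u+z\le d(u)\le s+Z$.

{\bf Stars and chunks.} An interval $[aB^h,(a+1)B^h)$ has \emph{order} $h$. It is
\emph{far} if $(a+3)B^h\le f$, and \emph{near} otherwise. Sub-intervals of a far
interval that have a lower order are far as well. We begin with the near interval
$[0,B^{h^*})$, where $h^*=\lceil\log_Bn\rceil$. Each near interval of positive order
is a block with $B$ parts, whose pattern is a \emph{star}: all owned nodes are
children of $s$. A far part of a star is called a \emph{chunk}.

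Inside a chunk of order $h\ge1$ the blocks depend on $y=k/(bh)$, which is at least $c$.

{\it (i) $y\le y_0$:} We use $h$ layers of blocks with $B$ parts each. The pattern is
the \emph{binomial} tree of Claim~\ref{cl:binomial}, with depth bound
$L_h=\lfloor(1-\eta)k/(h+1)\rfloor$. Put $w_h=h\,\tau(B,L_h)$.

{\it (ii) $y>y_0$:} With $\beta=\beta(y)$, the grains are the powers
$1,2^\beta,2^{2\beta},\ldots$ that are smaller than $B^h$. Each block has at most
$2^\beta$ parts, and its pattern is a \emph{path}. (Such layers are those of the
large-memory schemes in~\cite{MP,Sella}.) Put $w_h=\lceil bh/\beta\rceil$, the number
of layers.

In case (i) we have $h\ge1/\eta$, and so
$y\ge L_h/b\ge(1-\eta)^2y-1/b\ge(1-3\eta)y$. The choice of constants now gives
$w_h\le(1+\epsilon)\,bh\,\phi(y)+1$ in both cases. By Claim~\ref{cl:phi}(a),
\begin{equation}\label{eq:wh}
  w_h\le(1+\epsilon)\,\tau(B^h,k)+1.
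\end{equation}

{\bf Release points.} For a node $u$ owned by a block $[s,s+Z)$ of grain $z$, let
\[
  r(u)=\begin{cases}
    d(u)+\lfloor3z/2\rfloor & \text{in a star or binomial block},\\
    d(u)+(d(u)-u)+\lfloor z/2\rfloor & \text{in a path block, where } d(u)=s+Z.
  \end{cases}
\]
In both cases
\begin{equation}\label{eq:release}
  d(u)+z\le r(u)<s+2Z.
\end{equation}
Condition~\eqref{eq:prec} is immediate if $\pi(u)$ is owned by the same block.
Otherwise $\pi(u)=s$ is owned by a block of grain at least $Z$, and
\eqref{eq:release} gives $r(s)\ge s+2Z>r(u)$. Finally we delete the nodes beyond $f$.
This lowers only deadlines that exceed $n$. Such nodes are never released, so the
algorithm is not affected.

If $[s,s+B^h)$ is a chunk, then it is far and the star containing it is near.
Therefore
\begin{equation}\label{eq:order}
  s\le x<s+2B^h\quad\Longrightarrow\quad B^h<f-x<3B^{h+1}<B^{h+2}.
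\end{equation}
By~\eqref{eq:release}, this applies whenever a node owned by a block inside the chunk
is live at $x$ or has release point $x$. Then $x<f$, and $h$ is $q-1$ or $q$, where
$q=\lfloor\log_B(f-x)\rfloor$.

\subsection{Bounding the number of pebbles}

\begin{claim}\label{cl:live}
At most $k$ nodes are live at any position $x\le f$.
\end{claim}

\begin{proof}
Consider first the star and binomial blocks of grain $z=B^j$, where $0\le j<h^*$. Let
$v$ be the largest multiple of $z$ with $v\le x$. A live node $u$ owned by such a block
is $v$, or is $v-z$, or satisfies $u\le v-2z<d(u)$. Nodes of the last kind lie on one
root path of one pattern. There is at most one of them if this pattern is a star.
If it is binomial and there are any, then $j<h\le q\le h+1$, and there are at most
$L_h\le(1-\eta)k/q$ of them. This happens for at most $q$ values of $j$. So these
blocks own at most $3h^*+(1-\eta)k$ live nodes, and
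$3h^*\le3k/(cb)+3\le\eta k/2$.

Path blocks with live nodes belong to chunks of at most two orders $h$. Each order has
at most $bh$ grains. For each grain, \eqref{eq:release} leaves at most two blocks, and
each of them owns fewer than $2^\beta\le\eta k/(8bh)$ nodes. The total is at most
$\eta k/2$.
\end{proof}

\subsection{Bounding the number of list-steps}

\begin{claim}\label{cl:budget}
The budget $t(x)=\lceil(1+\epsilon)\tau(f-x+1,k)\rceil+10B^2+4$ is sufficient.
\end{claim}

\begin{proof}
Let $J$ be an interval of $Y$ rounds, and consider the nodes whose windows lie in $J$.
Such a node has $d(u)\in J$, and by~\eqref{eq:release} its block has grain $z<Y$. We
add up their lengths over three kinds of blocks.

{\it Binomial and path blocks contained in $J$:} Spread the total length of each
pattern evenly over the $Z$ positions of its block. A position gets at most
$\tau(B,L_h)$ from a binomial block and at most $1$ from a path block. So a position
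$x\in J$ in a chunk of order $h$ gets at most $w_h$ in all. By~\eqref{eq:wh}
and~\eqref{eq:order}, this is at most $(1+\epsilon)\tau(f-x,k)+1$.

{\it Stars, and the other binomial blocks:} At most three stars of each grain meet
$[0,f]$. A binomial block that contributes and is not contained in $J$ must contain
$\min J-1$ or $\max J$, so there are at most two of each grain. Each of these five
blocks has total length at most $B^2z$. The sum over all powers $z<Y$ of $B$ is at
most $10B^2Y$.

{\it The other path blocks:} One that contributes has $s<\min J\le s+Z$, so these
blocks are nested. The largest contributes less than $Y$, because its nodes have
length $z$, are spaced $z$ apart, and count only if $d(u)-u<Y$. The sizes of the
others are distinct powers of two, none above the grain of the largest. So they
contribute less than $2Y$.
\end{proof}

\subsection{Growing the tree}\label{sec:grow}

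Suppose that we step from $f$ to the new node $f+1$. This changes the tree, and we
allow $k$ to increase at the same time. At position $f$ all live nodes are finished,
by the proof of Lemma~\ref{lem:deadline}. By~\eqref{eq:order}, the nodes that are live
at the farthest point are owned by stars, in both trees.

An interval that is near for $f+1$ was near for $f$. So a node $u\le f$ that is live
at $f+1$ in the new tree was live at $f$ in the old tree, with the same release point.
Conversely, let $u$ be live at $f$ in the old tree with $r(u)>f+1$. Its star has
$s+2Z>f+1$ by~\eqref{eq:release}, so it stays near, and $u$ stays live. Hence the
ordinary forward step brings us to the last position of the new tree with all live
nodes finished. From there Lemma~\ref{lem:deadline} applies again.

\subsection{Implementation}

We use a word RAM with multiplication and division, whose words hold a sufficiently
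large constant multiple of $\log n$ bits. On such a machine, the most and least
significant set bits of a word can be found in constant time~\cite{FW}. Moreover, a
set of $\log^{O(1)}n$ words can be maintained deterministically in linear space, with
constant time per insertion, deletion, membership query and predecessor
query~\cite{PT}.

\begin{theorem}\label{thm:sensitive}
For all $c,\epsilon>0$ there are constants $k_0,C$ and a pebbling algorithm with the
following properties. Let $n$ be the number of nodes visited so far, and let
$k\ge\max\{k_0,c\log n\}$; the value of $k$ may be raised whenever $n$ grows. The
algorithm supports every sequence of steps with $k$ pebbles and one list-step per
forward step. Its $i$'th back-step takes at most $(1+\epsilon)\tau(i,k)+C$ list-steps.

If $k=O(\log n)$, it runs on a word RAM with $O(k)$ words of memory, in $O(1)$ time
per forward step and $O(1+\tau(i,k))$ time for the $i$'th back-step, in the worst case.
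\end{theorem}

\begin{proof}
The first part follows from Lemma~\ref{lem:deadline}, Claims~\ref{cl:live}
and~\ref{cl:budget}, and Section~\ref{sec:grow}.

For the second part, keep the live nodes in a dictionary and the unfinished ones in a
priority queue, both implemented by~\cite{PT}. The value $s=\tau(i,k)$ changes by at
most one per step, and it is $0$ when $k$ changes. So we can maintain it, together
with $\binom{k+s}{k}$, in constant time. It remains to navigate in the tree without
storing it.

Given $u$, \eqref{eq:order} leaves two possible orders for a chunk containing $u$, and
we test both. If there is no such chunk, or if $u$ is its first node, then $u$ is
owned by a star. In each case we know the available grains, and the block that owns
$u$ has the largest of them that divides $u$. Only a constant number of binomial
patterns occur, and we keep them in a table. Thus $\pi(u)$, $d(u)$ and $r(u)$ take
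constant time.

Given $x$, we must also list the nodes with $r(u)=x$. Their grain $z$ is $1$ or
satisfies $x\equiv z/2\pmod z$, which leaves two values. In a star or binomial block,
$d(u)=x-\lfloor3z/2\rfloor$, and $u$ is one of the $B$ multiples of $z$ before it. In a
path block, \eqref{eq:order} leaves two orders. The order and $z$ determine $Z$; then
$d(u)=Z\lfloor x/Z\rfloor$, and the formula for $r(u)$ determines $u$. So there are
$O(1)$ candidates, and we test each one. In particular, every step drops or releases
$O(1)$ nodes.
\end{proof}

The first $i$ back-steps from any farthest point contain a reversal of $i+1$ nodes
with $k$ pebbles. By Lemma~\ref{lem:total}, every algorithm spends at least
$\frac{k}{k+1}\tau(i,k)-2$ list-steps on one of them. For $k=\lceil\log n\rceil$, the
time bound stated in the introduction follows from~\eqref{eq:tausmall}. The bound
$0.294\log i+O(1)$ follows from $\tau(i,k)\le\tau(i,\lceil\log i\rceil)$ and
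Claim~\ref{cl:phi}(a). The super-node technique of~\cite{MP} can be applied on top of
Theorem~\ref{thm:sensitive}. It makes the amortized overhead of a forward step an
arbitrarily small constant, at the price of a constant factor in the back-steps.

\section{Obtaining the optimal time-memory trade-off}\label{sec:tradeoff}

When $k=o(\log n)$, we can no longer give up a fixed fraction of the pebbles, since
that would change $n^{1/k}$ by an unbounded factor. We therefore use trees in which
each walking pebble takes the place of one that is temporarily not needed.

\subsection{Hierarchies}

A \emph{hierarchy} with $k$ levels is a nested family of intervals, called
\emph{cells}. The only cell of level $k$ is $[0,n)$. Each cell of level $j\ge1$ is
divided into one or more cells of level $j-1$, its \emph{children}. Cells of level $0$
are single nodes. The \emph{offset} of a child is the distance from the first node of
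its parent to its own first node. Let $W(K)$ be the sum of the offsets of all proper
descendants of a cell $K$.

Call $K$ \emph{leading} if it is a first child and $\min K>0$. Its level $j$ is then
at most $k-2$. For such a cell, let $D(K)$ be the size of the cell of level $j+2$ that
contains $\min K-1$.

\begin{lemma}\label{lem:hier}
Let $t$ be an integer. Suppose that every cell of level $1$ has size at most $t$, and
that $D(K)+W(K)\le t|K|$ for every leading cell $K$. Then $T(n,k)\le t$.
\end{lemma}

\begin{proof}
For $u>0$ let $I(u)$ be the highest cell that begins at $u$, and let $h(u)<k$ be its
level. Let $\pi(u)$ be the first node of the parent of $I(u)$. This gives a pre-order
tree in which the sub-tree of $u$ is $I(u)$, and $\ell(u)$ is the offset of $I(u)$. If
$h(u)=0$ or $d(u)=n$, set $r(u)=d(u)$. Otherwise let $K(u)$ be the cell of level
$h(u)-1$ that begins at $d(u)$. This cell is leading. Set $r(u)=\max K(u)$, so that the
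window of $u$ is $K(u)$.

To check~\eqref{eq:prec}, let $p=\pi(u)\ne0$, so that $h(p)>h(u)$. If $d(p)=d(u)$, the
window of $p$ contains that of $u$. Otherwise the window of $u$ lies inside $I(p)$,
and $r(u)<d(p)$.

Next we count the nodes live at $x$. Let $C_j$ be the cell of level $j$ that contains
$x$, for $0\le j<k$. If $u$ is live and $x<d(u)$, then $I(u)$ is some $C_j$, and it is
not a first child. If $u$ is live and $x\ge d(u)$, then $K(u)$ is some $C_j$, and it is
a first child. In either case $C_j$ determines $u$. So at most $k$ nodes are live.

Finally we check that the constant budget $t$ is sufficient. Any two windows are
nested or disjoint, so it is enough to verify~\eqref{eq:hall} when $J$ is a window.
Among the nodes with window $J$, take $u$ with $h(u)$ largest. If $h(u)=0$, only $u$
contributes, and $\ell(u)<t$. Otherwise $J=K(u)$; write $K=K(u)$, and let $v$ have its
window in $K$. If $d(v)>\min K$, then $I(v)$ contains $d(v)-1\in K$ but not
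$d(v)\in K$, so it is a proper descendant of $K$. These nodes contribute at most
$W(K)$. If $d(v)=\min K$, then $h(v)\le h(u)$. The cells $I(v)$ of these nodes all
contain $\min K-1$, so their offsets telescope to less than $D(K)$. Now apply
Lemma~\ref{lem:deadline}.
\end{proof}

An algorithm for a longer list also serves a shorter one, so below it suffices to
build a hierarchy on at least $n$ nodes.

\subsection{Equal divisions}

\begin{lemma}\label{lem:few}
Let $\nu=n^{1/\lceil k/2\rceil}$. For fixed $k$, $T(n,k)=O(\nu)$. If $k$ and $\nu/k^2$
tend to infinity, then $T(n,k)\le(1+o(1))\nu$.
\end{lemma}

\begin{proof}
Let $\alpha\ge\beta$ be integers with
$\alpha^{\lceil k/2\rceil}\beta^{\lfloor k/2\rfloor}\ge n$. Give each cell of odd level
$\alpha$ equal children, and each cell of positive even level $\beta$ equal children.
Then $D(K)=\alpha\beta|K|$ and $W(K)\le k\alpha|K|$, so
$T(n,k)\le\alpha\beta+k\alpha$.

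If $\nu\ge k^4$, take $\beta=k^2$ and $\alpha=\lceil k^{4/k}\nu/k^2\rceil$. This is
allowed because $(\alpha\beta)^{\lceil k/2\rceil}\ge n\beta$, and it gives
$T(n,k)\le(1+1/k)(k^{4/k}\nu+k^2)$. If $\nu<k^4$, take
$\alpha=\beta=\lceil n^{1/k}\rceil$, and note that
$n^{2/k}\le\nu^{1+1/k}\le k^{4/k}\nu$. Both statements follow, since $k^{4/k}\to1$.
\end{proof}

\subsection{Unequal divisions}

Dividing cells into $\rho$ equal children costs about $\rho/2$ list-steps per node and
level, whereas~\eqref{eq:tau} calls for $\rho/e$. To save this factor, we let the sizes
of the children grow exponentially from left to right. The first child is an exception:
it is kept large, because it has to serve as a window.

Given integers $\rho_1\ge\cdots\ge\rho_k$, write
\[
  M_j=\rho_1\cdots\rho_j,\qquad \tau_j=\frac je\,M_j^{1/j},\qquad M_0=1,\quad\tau_0=0.
\]

\begin{lemma}\label{lem:unequal}
For every $0<\epsilon<1$ and integer $C\ge1$ there is a constant $C'$ such that the
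following holds. If $k\ge2$, $\rho_k\ge C'$ and $\rho_1\le C\rho_k$, then
\[
  T(M_k,k)\le\max_{0\le j\le k-2}\bigl(\rho_{j+1}\rho_{j+2}+(1+\epsilon)\tau_j\bigr)
  +C'\rho_k .
\]
\end{lemma}

\begin{proof}
Write $\rho=\rho_k$. Asymptotic notation in this proof refers to $\rho\to\infty$ with
$\epsilon$ and $C$ fixed, uniformly in everything else. Since
$e^\epsilon<(1+\epsilon)^{1+\epsilon}$, we can fix $Q$ so large that
\[
  \kappa=\frac{e^\epsilon}{\bigl((1+\epsilon)(1-e^{-Q})\bigr)^{1+\epsilon}}<1
  \qquad\text{and}\qquad\frac{e}{1-e^{-Q}}<3.
\]
Fix an integer $A\ge3Ce^Q$, and let $\gamma=A/\rho$.

{\it The hierarchy.} For a cell of level $i\ge1$ and size $m\le M_i$, put
$\mu=\min\{M_{i-1},\lceil\gamma m\rceil\}$. Note that $\mu\ge m/(C\rho)$. Call a
division of the cell \emph{admissible} if the first child has size $\mu$, and all
children have sizes between $m/(A\rho)$ and $\mu$.

An admissible division exists. This is clear for $m=1$. For $m\ge2$ we have
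$\mu\le m/2$. Divide the last $m-\mu$ nodes, as evenly as possible, into the fewest
children of size at most $\mu$. A single such child has size $\mu$. If there are
several, each has size at least $\mu/2$, since otherwise two could be merged. And
$\mu/2\ge m/(A\rho)$.

Let $W_i(m)$ be the least value of $W$ for a cell of level $i$ and size $m\le M_i$,
when all divisions in it are admissible. Take a hierarchy on $M_k$ nodes in which every
cell attains this minimum. Its cells of level $1$ have size at most $\rho_1$. By
Lemma~\ref{lem:hier}, it suffices to prove, for every leading cell $K$ of level $j$,
\begin{equation}\label{eq:DW}
  D(K)\le\rho_{j+1}\rho_{j+2}|K|
  \qquad\text{and}\qquad
  W(K)\le\bigl((1+\epsilon)\tau_j+O(\rho)\bigr)|K|.
\end{equation}

{\it The bound on $D$.} We use downward induction on $j$. If $|K|=M_j$, the bound
follows from $D(K)\le M_{j+2}$. Otherwise $|K|=\lceil\gamma|K'|\rceil$, where $K'$ is
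the parent of $K$. If $K'$ is not a first child, then $D(K)$ is the size of the parent
of $K'$, which is at most $A\rho|K'|\le\rho^2|K|$. If $K'$ is a first child, then it is
leading, and the cell measured by $D(K)$ is a child of the cell measured by $D(K')$.
Hence
\[
  D(K)\le\lceil\gamma D(K')\rceil\le\rho_{j+2}\rho_{j+3}\lceil\gamma|K'|\rceil
  \le\rho_{j+1}\rho_{j+2}|K|.
\]

{\it The bound on $W$.} The case $j=0$ is trivial, so fix $j\ge1$. Put
$\lambda=M_j^{1/j}$, $s=(1+\epsilon)\lambda/e$ and $P=24C\rho/\epsilon$. Then
$\rho\le\lambda\le C\rho$, and $M_i\ge\lambda^i$ for $i\le j$. We prove by induction on
$i\le j$ that for $m\le M_i$,
\begin{equation}\label{eq:potential}
  W_i(m)/m\le si+P\,(m/\lambda^i)^\epsilon+3A\rho.
\end{equation}
For $i=j$ this gives the second part of~\eqref{eq:DW}.

Suppose first that $m<\rho^2$; this includes the case $i=0$. The children have size at
most $A\rho$, the grandchildren have size at most $A^2$, and the cells below them are
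single nodes. No cell has more than $A\rho$ children, so $W_i(m)\le3A\rho m$.

Now let $m\ge\rho^2$. Consider an admissible division into children of sizes
$p_0m,p_1m,\ldots$, listed from right to left. The sum of their offsets is
$m\sum_aap_a$. By the induction hypothesis, \eqref{eq:potential} holds provided that
\begin{equation}\label{eq:step}
  \sum_aap_a\ \le\ s+P\,(m/\lambda^i)^\epsilon\,(1-\Sigma),
  \qquad\text{where }\ \Sigma=\sum_ap_a(\lambda p_a)^\epsilon.
\end{equation}
In each of the two divisions below, there are $O(\rho)$ children, of size
$\Omega(\rho)$. Rounding their sizes therefore changes them by a factor $1+o(1)$. The
first child has $p_a=\mu/m=O(1/\rho)$, so it contributes $O(1)$ to $\sum ap_a$ and
$o(1)$ to $\Sigma$.

If $m\le\lambda^i/3$, divide the last $m-\mu$ nodes into $\lceil Qs\rceil$ children
with
\[
  p_a=(1+o(1))\,\frac{e^{-a/s}}{s\,(1-e^{-Q})}\qquad(0\le a<\lceil Qs\rceil).
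\]
These fractions lie between $e^{-Q}/\lambda\ge1/(A\rho)$ and $3/\lambda\le\gamma$, and
$3m/\lambda\le\lambda^{i-1}\le M_{i-1}$. So the division is admissible. Comparing sums
with integrals gives
\[
  \sum_aap_a=\Bigl(1-\frac{Qe^{-Q}}{1-e^{-Q}}+o(1)\Bigr)s\le s,
  \qquad \Sigma\le\kappa+o(1)\le1,
\]
and~\eqref{eq:step} follows.

If $m>\lambda^i/3$, divide the last $m-\mu$ nodes as evenly as possible into $2C\rho$
children. Their fractions are $(1+o(1))/(2C\rho)$, so the division is admissible. Now
$\sum ap_a\le2C\rho$ and $\Sigma\le2^{-\epsilon}+o(1)\le1-\epsilon/4$. The right side
of~\eqref{eq:step} is therefore at least $P\epsilon/12=2C\rho$.
\end{proof}

\subsection{The transition}

For a budget $t$, Lemma~\ref{lem:unequal} suggests taking $\rho_j^2\approx t-\tau_j$.
If we write $\tau_j=t\,\psi(j/\sqrt t\,)$, this choice becomes
equation~\eqref{eq:psi}. We show that it is optimal.

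\begin{claim}\label{cl:psi}
There is a unique continuous $\psi:[0,\infty)\to[0,1)$ that satisfies~\eqref{eq:psi}
for $u>0$. It increases from $0$ to $1$. The ratio $\psi(u)/u$ is decreasing, and
tends to $1/e$ as $u\to0$.
\end{claim}

\begin{proof}
In terms of $g(u)=\frac12\int_0^u\ln(1-\psi(v))\,dv\le0$, the equation reads
\[
  g'=\tfrac12\ln\bigl(1-\tfrac ue\exp(\min\{g,0\}/u)\bigr),\qquad g(0)=0.
\]
The right side extends continuously by $0$ to $u=0$, so a local solution exists by
Peano's theorem. The right side is nonincreasing in $g$, so the distance between two
solutions cannot grow, and the solution is unique. As $u\to0$ we have $g(u)/u\to0$,
and so $\psi(u)/u=e^{g(u)/u-1}\to1/e$.

Differentiating $g=u\ln(e\psi/u)$ gives $u\psi'=\psi\ln\zeta$, where
$\zeta=u\sqrt{1-\psi}/\psi$. We have $\zeta\to e$ as $u\to0$. At a first point with
$\zeta=1$ we would have $\psi'=0$ and hence $\zeta'=1/u>0$, which is impossible. So
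$\zeta>1$ throughout. It follows that $\psi$ is increasing, and that
$1-\psi>\psi^2/u^2$. The latter keeps $\psi$ away from $1$ on bounded intervals, so
the solution exists for all $u$. If $\psi$ had a limit below $1$, then $\zeta\to\infty$
and eventually $\psi'\ge1/u$, a contradiction. Finally, $g$ is concave since $\psi$
increases, so $g(u)/u$ decreases.
\end{proof}

\begin{lemma}\label{lem:transition}
Suppose that $k\to\infty$, that $k/\sqrt t$ tends to a positive finite limit, and that
$\frac ken^{1/k}\sim t\,\psi(k/\sqrt t\,)$. Then $R(n,k)\sim T(n,k)\sim t$.
\end{lemma}

\begin{proof}
Let $\psi_j=\psi(j/\sqrt t\,)$. For $j\le k$, the numbers $1-\psi_j$ are bounded away
from $0$. Fix $\xi>0$, and put $\rho_j=\lceil\xi\sqrt{t(1-\psi_j)}\,\rceil$. This
sequence is nonincreasing, and all its terms are $\Theta(\sqrt t\,)$. Uniformly in $j$,
\begin{equation}\label{eq:profile}
  \rho_{j+1}\rho_{j+2}=(1+o(1))\,\xi^2t\,(1-\psi_j),
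  \qquad
  \tau_j=(1+o(1))\,\xi t\,\psi_j .
\end{equation}
Both estimates use the uniform continuity of $\ln(1-\psi)$ on a bounded interval. For
the second, with $j\ge1$ and $u=j/\sqrt t$, we have
$\frac1j\ln M_j=\ln(\xi\sqrt t\,)+\frac1{2u}\int_0^u\ln(1-\psi(v))\,dv+o(1)$, and we
apply~\eqref{eq:psi}. In particular, $M_k^{1/k}\sim\xi n^{1/k}$.

For the upper bound take $\xi=1+\epsilon$. Eventually $M_k\ge n$, and
Lemma~\ref{lem:unequal} gives $T(n,k)\le(\xi^2+o(1))t$.

For the lower bound take $\xi=1-\epsilon$, and define $N_j$ as in
Section~\ref{sec:lower} for the budget $t'=\lfloor\xi^3t\rfloor$. We claim that
$N_j\le tM_j$ for all $j\le k$, once $k$ is large. This is clear for $j=0,1$. Assume it
for $j$ and $j+1$, and apply Lemma~\ref{lem:rec} to $N_{j+2}$. The term $N_{j+1}+t'+1$
is $o(t^2M_j)$, and so is $t'y$ for $y\le M_j$. If $M_j<y\le N_j$, then $j\ge1$, and
Lemma~\ref{lem:total} with~\eqref{eq:tau} gives
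\[
  H_j(y)/y\ \ge\ \tfrac{j}{j+1}(\tau_j-j)-2\ =\ \xi t\psi_j-o(t).
\]
Here we used that $j$ and $\tau_j/j$ are $O(\sqrt t\,)$. Since $y\le tM_j$ and
$\xi\ge\xi^3$, we obtain
\[
  N_{j+2}\le t^2M_j\bigl(\xi^3(1-\psi_j)+o(1)\bigr)\le tM_j\,\rho_{j+1}\rho_{j+2}
  =tM_{j+2}.
\]
All error terms are uniform in $j$, so the claim follows. As $t^{1/k}\to1$, it gives
$N_k^{1/k}\le(\xi+o(1))n^{1/k}$. Thus eventually $N_k<n$, that is, $R(n,k)>t'$. Now
let $\epsilon\to0$.
\end{proof}

\subsection{The full trade-off}

Write $\tau=\tau(n,k)$, $\tau^+=\tau(n,2\lceil k/2\rceil)$ and
$\nu=n^{1/\lceil k/2\rceil}$. With $u=k/\sqrt t$, the equation
$t\,\psi(k/\sqrt t\,)=\tau^+$ reads
\begin{equation}\label{eq:u}
  \psi(u)/u^2=\tau^+/k^2 .
\end{equation}
By Claim~\ref{cl:psi}, the left side decreases strictly and continuously from $\infty$
to $0$. So the equation has a unique solution, which we denote by $t^*$.

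\begin{theorem}\label{thm:tradeoff}
Let $1\le k\le n-2$.\\
(a) Both $R(n,k)$ and $T(n,k)$ are $\Theta(\tau+\nu)$, with absolute constants.\\
(b) As $\min\{k,\tau\}\to\infty$, we have $R(n,k)\sim T(n,k)\sim t^*$. Here
$t^*\sim\tau$ if and only if $n^{1/k}=o(k)$, and $t^*\sim\nu$ if $n^{1/k}/k\to\infty$.
\end{theorem}

\begin{proof}
We begin with (b). Let $\lambda=n^{1/k}$. By passing to subsequences, we may assume
one of four cases.

{\it (i) $\lambda$ is bounded.} Then $k\ge c\log n$ for a constant $c>0$, and
Theorem~\ref{thm:sensitive} and Lemma~\ref{lem:total} give $R\sim T\sim\tau$.
By~\eqref{eq:tau}, $\tau=O(k)$. For $s=O(k)$, increasing $k$ by one multiplies
$\binom{k+s}{k}$ by $O(1)$, and increasing $s$ by one multiplies it by $1+\Omega(1)$.
Hence $\tau^+=\tau-O(1)$. In~\eqref{eq:u} we get $u\to\infty$, so
$t^*=\tau^+/\psi(u)\sim\tau$.

{\it (ii) $\lambda\to\infty$ and $\lambda=o(k)$.} Since $\lambda^{1/k}\to1$,
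\eqref{eq:tau} gives $\tau^+\sim\tau\sim k\lambda/e$. Again $u\to\infty$ and
$t^*\sim\tau$. Lemma~\ref{lem:unequal}, with all $\rho_j=\lceil\lambda\rceil$, gives
$T\le(1+\epsilon+o(1))\tau$ for every $\epsilon>0$. Lemma~\ref{lem:total} gives the
matching lower bound.

{\it (iii) $\lambda/k$ tends to a positive finite limit.} As before,
$\tau^+\sim\tau\sim k\lambda/e$. Now $u$ tends to a positive finite limit $u_0$, and
Lemma~\ref{lem:transition} applies with $t=t^*$. In this case
$t^*/\tau\to1/\psi(u_0)>1$.

{\it (iv) $\lambda/k\to\infty$.} Since $\sqrt\nu\ge\lambda^{k/(k+1)}$ and
$\tau\sim k\lambda/e$, both $\nu/k^2$ and $\nu/\tau$ tend to infinity.
Lemma~\ref{lem:few} and Corollary~\ref{cor:lower} give $R\sim T\sim\nu$.
By~\eqref{eq:tau}, $\tau^+\sim k\sqrt\nu/e$, so $u\to0$. Then
$\tau^+=t^*\psi(u)\sim k\sqrt{t^*}/e$, and $t^*\sim\nu$.

The lower bound in (a) follows from Lemma~\ref{lem:total},
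Corollary~\ref{cor:lower} and $R\ge1$. For the upper bound, suppose that
$T/(\tau+\nu)\to\infty$ along some sequence. By Lemma~\ref{lem:few}, $k\to\infty$ along
it, so we may assume one of the four cases. In case (i),
Theorem~\ref{thm:sensitive} gives $T=O(\tau)$ even if $\tau$ is bounded. In the other
cases $\tau\to\infty$, and we have just shown that $T=O(\tau+\nu)$. This is a
contradiction.
\end{proof}

\section{Program rollback and hash chains}\label{sec:apps}

Consider a deterministic program whose input is recorded. Its states are the nodes of
a list, a list-step executes one program step, and a pebble is a stored state. As
in~\cite{MP}, we count executed steps and not the cost of copying a state.
Theorem~\ref{thm:sensitive} gives the following.

\begin{corollary}
Fix $c,\epsilon>0$. A program that has reached $n$ states can support arbitrary
rollback while storing $k=\max\{k_0,\lceil c\log n\rceil\}$ states besides the initial
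one. Forward execution replays nothing, and the $i$'th rollback step replays at most
$(1+\epsilon)\tau(i,k)+O(1)$ program steps.
\end{corollary}

In a hash chain, the head is the seed, a list-step is one evaluation of the hash
function, and disclosing the chain is a reversal. Take
$k=\lceil\frac12\log n\rceil$ in Theorem~\ref{thm:tradeoff}(b), and use
Claim~\ref{cl:phi}(a) with $\phi(\frac12)=\frac12$.

\begin{corollary}
After one forward pass, a hash chain of length $n$ can be disclosed in reverse order
with at most $\lceil\frac12\log n\rceil+1$ stored values, and at most
$(\frac12+o(1))\log n$ hash evaluations in every round.
\end{corollary}

The product is $(\frac14+o(1))\log^2n$, which matches the lower bound of~\cite{CJ}.

\section{Conclusions}\label{sec:concl}

Scheduling the walks of a pre-order tree by their deadlines gives asymptotically
optimal back-steps for every number of pebbles. When $k$ and $\tau(n,k)$ are large,
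arbitrary changes of direction cost nothing to first order. A worst-case guarantee
also costs nothing to first order while $n^{1/k}=o(k)$, and beyond that point its price
is described by $\psi$.

When $k$ or $\tau(n,k)$ stays bounded, we have determined the optimum only up to a
constant factor. Our additive constants are large, and we use more auxiliary memory
than~\cite{MP} or the in-place algorithms of~\cite{S16}. Finding the best schedules for
chains of practical length remains open.

\end{document}
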